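\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{A Converse to the Theorems of Monsky and Mead\\ for Algebraic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
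Monsky in 1970 and Mead in 1979 used valuations to show that the number of simplices in an equal-volume dissection of the $d$-cube is divisible by $d!$. Valuations have since given divisibility theorems for many other shapes, most recently in Krachun's proof of Stein's conjecture. We show that for polytopes with real algebraic vertices in dimension $d\ge3$ there are no other divisibility constraints. Every such polytope can be cut into simplices of equal volume, and the greatest common divisor of the possible numbers of simplices is read off from its reductions modulo primes. In particular, we determine which of these polytopes have an odd equidissection. The greatest common divisor is $10$ for the regular icosahedron and $30$ for the regular dodecahedron.
\end{abstract}

\section{Introduction}

An \emph{equidissection} of a convex polytope $P\subset\R^d$ is a dissection into simplices of equal volume, which need not meet face to face. Its \emph{size} is the number of simplices. One would like to know whether $P$ has an equidissection, and which integers must divide the size.

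Most of the literature concerns obstructions. In 1970 Monsky proved that the size is even for a square \cite{Mon70}, and in 1979 Mead proved that it is divisible by $d!$ for a $d$-cube \cite{Mead}. Kasimatis treated regular polygons \cite{Kas}, Monsky centrally symmetric polygons \cite{Mon90}, and Bekker and Netsvetaev further higher-dimensional polytopes \cite{BN}. Following work of Rudenko \cite{Rud12,Rud14}, Krachun recently proved Stein's conjecture that the size is even for every balanced polygon \cite{Kra}. All these proofs rest on valuations, which raises the question of whether valuations detect every constraint.

Much less is known about constructions. A polytope with rational vertices clearly has an equidissection. Kasimatis and Stein showed that a trapezoid has none if the ratio of its parallel sides is transcendental \cite{KS}, so the natural setting is that of algebraic coordinates. There Jepsen and Monsky constructed equidissections of trapezoids whose ratio has degree at most three and has all its conjugates in the right half-plane \cite{JM}. Our first result shows that no condition on the conjugates is needed, in any dimension.

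\begin{theorem}\label{thm:exist}
Every convex polytope in $\R^d$ whose vertices have algebraic coordinates has an equidissection.
\end{theorem}

To state the main result, let $K\subset\R$ be a number field containing the coordinates of the vertices. We normalise volume as a determinant, so that $\vol$ is $d!$ times the Euclidean volume. The \emph{flag cycle} of $P$ is the formal sum of the chains $\aff F_0\subset\dots\subset\aff F_{d-1}$ over all complete flags of faces, signed according to orientation. Let $\fp$ be a prime of $K$ above $p$, with valuation $\nu_\fp$ and residue field $\kappa$. For an invertible affine map $g$ over $K$, apply $g$ to the flag cycle and reduce every subspace modulo $\fp$ in projective space. Denote the resulting sum of flags by $\overline{gP}$. If it involves no subspace at infinity, then it is the flag cycle of a signed sum of simplices in $\kappa^d$, and so has a volume in $\kappa$ (see Section~\ref{sec:red}). Put $\vol gP=\det g\cdot\vol P$.

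We call a positive integer $n$ \emph{admissible at $\fp$} if the following hold for all $g$:
\begin{enumerate}
\item[(A1)] if $\nu_\fp(\vol gP)>\nu_\fp(n)$, then $\overline{gP}=0$;
\item[(A2)] if $\vol gP=n$, then $\overline{gP}$ involves no subspace at infinity and its volume lies in $\F_p$.
\end{enumerate}
We shall see that the integers admissible at all primes are the multiples of a single integer $N(P)$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and let $P\subset\R^d$ be a convex polytope with algebraic vertices. The size of every equidissection of $P$ is divisible by $N(P)$. Conversely, for every positive integer $M$ there is an equidissection of size $N(P)\ell$ with $\ell$ coprime to $M$. In particular, $P$ has an equidissection of odd size if and only if $1$ is admissible at every prime above $2$.
\end{theorem}

Thus $N(P)$ is the greatest common divisor of the sizes, and it does not depend on $K$. It equals $d!$ for the cube, $10$ for the regular icosahedron and $30$ for the regular dodecahedron (Example~\ref{ex:platonic}). For instance, the icosahedron has an equidissection of size $2$ modulo $4$, although the obvious one has size $20$. We do not determine exactly which multiples of $N(P)$ occur, and we do not treat transcendental coordinates.

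The necessity of (A1) is a form of the argument of Monsky and Mead; reduction of the boundary modulo $2$ appears for lattice polygons in \cite{Rud12}. The substance of Theorem~\ref{thm:main} is the converse. We first write $P$ as a signed sum of simplices with integral volumes, removing the simplices of least valuation one lattice at a time. This follows the pattern of the induction in \cite{Kra} and of the reduction of modular symbols in \cite{AR}. We then turn the signed sum into a genuine dissection. The difficulty is that rational volumes are fixed by the Galois group, so the dissection must have positive volumes in every complex embedding at once. We construct suitable complex realisations using Anders\'en--Lempert theory and combine them by weak approximation.

Section~\ref{sec:red} proves the necessity of (A1) and (A2) and computes the examples. Section~\ref{sec:rat} constructs dissections with rational volumes, and Section~\ref{sec:signed} constructs signed dissections. Both theorems are proved in Section~\ref{sec:proof}.

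\section{Reduction modulo primes}\label{sec:red}

Let $k$ be a field. A \emph{simplex} in $k^d$ is an oriented tuple $(x_0,\dots,x_d)$ of points. Its volume is $\det(x_1-x_0,\dots,x_d-x_0)$, and it is \emph{flat} if the volume is zero. Let $\cP(k)$ be the group of oriented $d$-chains on the vertex set $k^d$, modulo flat simplices and boundaries of $(d+1)$-chains. Volume is a homomorphism $\cP(k)\to k$.

Taking flag cycles identifies $\cP(k)$ with the group of $(d-1)$-cycles in the order complex of nonempty proper affine subspaces of $k^d$. Indeed, $\cP(k)$ is the $d$-th homology of the full simplex on $k^d$ relative to the subcomplex of sets lying in a hyperplane. The full simplex is contractible, and by Quillen's fibre lemma the affine hull gives a homotopy equivalence from the subcomplex to the order complex. All dissections of a real polytope $P$ define the same element of $\cP(\R)$, whose flag cycle is the one described above. We denote it by $P$ as well. See \cite[Chapters 2 and 3]{Dup} for these facts.

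Given a valuation on $k$, we reduce a projective subspace by intersecting the corresponding subspace of $k^{d+1}$ with the integral vectors. This preserves dimensions and inclusions.

\begin{lemma}\label{lem:red}
Let $T$ be a simplex of integral volume. If its vertices are integral and its volume is a unit, then the reduction $\overline T$ of its flag cycle is the flag cycle of the reduced simplex. Otherwise $\overline T=0$.
\end{lemma}

\begin{proof}
Assume that $T$ is not flat, and rescale the vectors $(1,x_i)$ to primitive integral vectors $y_i$. Their determinant is a unit exactly in the first case, and then reduction commutes with taking spans. Otherwise the $\overline y_i$ lie in a proper subspace $W$. On nonempty proper subsets $I\subset\{0,\dots,d\}$ consider the order-preserving maps
\[
I\mapsto\operatorname{span}(\overline y_i:i\in I),\qquad I\mapsto\overline{\operatorname{span}(y_i:i\in I)}.
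\]
They are comparable, hence homotopic, and the first lands in the cone of subspaces of $W$. So $\overline T$ is a boundary in a complex of dimension $d-1$, and is therefore zero.
\end{proof}

\begin{proposition}\label{prop:nec}
The size $n$ of an equidissection of $P$ is admissible at every prime $\fp$.
\end{proposition}

\begin{proof}
Extend $\nu_\fp$ to $\R$. We have $gP=\sum gT_i$, where each $gT_i$ has volume $(\vol gP)/n$. By Lemma~\ref{lem:red}, each summand reduces to zero in the situation of (A1), and to zero or to a simplex of volume $1$ in the situation of (A2).
\end{proof}

Admissibility at $\fp$ depends only on the power of $p$ dividing $n$, since we may compose $g$ with the scaling of one coordinate by a unit. If $n$ is admissible at $\fp$, then so is $pn$, by (A1). Hence the integers admissible at all primes are the multiples of the least one, $N(P)$. Such integers exist by Proposition~\ref{prop:nec} and Theorem~\ref{thm:exist}.

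\begin{proposition}\label{prop:lattice}
Suppose that the vertices of $P$ lie in $\cO_K^d$ and that $\overline P\ne0$ modulo every prime. Then $N(P)$ is the least positive integer divisible by $\vol P$ in $\cO_K$.
\end{proposition}

\begin{proof}
Condition (A1) with $g=\mathrm{id}$ requires $\nu_\fp(\vol P)\le\nu_\fp(n)$. Conversely, assume this inequality and triangulate $P$ without new vertices. If $\nu_\fp(\vol gP)\ge\nu_\fp(n)$, then $\det g$ is integral. By Lemma~\ref{lem:red}, $\overline{gP}=0$ unless $\det g$ is a unit and $g$ preserves the $\fp$-integral points. This gives (A1). In the remaining case $\overline{gP}$ is a sum of affine simplices of total volume $\vol gP\bmod\fp$, which gives (A2).
\end{proof}

\begin{example}\label{ex:platonic}
The unit cube has $\vol P=d!$, so $N(P)=d!$. Now let $\varphi=(1+\sqrt5)/2$, and let $P$ be a regular icosahedron or dodecahedron with unit edges. Take as a basis three consecutive edges at a vertex, and let $\Lambda$ be their $\Z[\varphi]$-span. Each diagonal of a regular pentagon is $\varphi$ times a side. It follows that any three consecutive edges at any vertex form a basis of $\Lambda$, so all vertices lie in $\Lambda$.

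Squared length takes values in $\Z[\varphi]$ on $\Lambda$. The squared distances between vertices are $1,\varphi^2,\sqrt5\varphi$ for the icosahedron and $1,\varphi^2,2\varphi^2,\varphi^4,3\varphi^2$ for the dodecahedron. None is divisible by the square of a prime, so the vertices stay distinct modulo every prime. The flags at a given vertex also stay distinct, by the basis property. Hence $\overline P\ne0$.

The Euclidean volumes are $5\varphi^2/6$ and $\sqrt5\varphi^4/2$, and the bases have determinants $1/2$ and $\varphi/2$. In our coordinates $\vol P$ is therefore $10\varphi^2$ and $6\sqrt5\varphi^3$, so $N(P)$ is $10$ and $30$, respectively.
\end{example}

\section{Dissections with rational volumes}\label{sec:rat}

Fix a number field $K\subset\R$ and a finite, possibly empty, set $S$ of rational primes. Let $R$ be the ring of rationals with denominators prime to $S$, and let $\cO$ be its integral closure in $K$. An algebraic number $x$ is \emph{$m$-bounded} if $mx$ is integral over $R$. A point is $m$-bounded if its coordinates are. A \emph{polyhedron} is a finite union of $d$-simplices with connected interior. The main result of this section is the following.

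\begin{theorem}\label{thm:rat}
For every $d\ge2$ and every positive integer $m$ there is a positive integer $m'$ with the following property. If a polyhedron in $\R^d$ has rational volume and has a triangulation with $m$-bounded vertices in $K^d$, then it can be dissected into simplices with volumes in $\frac1{m'}R$.
\end{theorem}

In the proof, \emph{bounded} means $m_1$-bounded for some $m_1$ depending only on $K,S,d,m$. A nonzero number is \emph{tame} if it and its inverse are bounded. Thus these words never refer to archimedean size. Sums of bounded numbers are bounded, however many terms they have. For Theorem~\ref{thm:exist} one may take $S=\emptyset$ and ignore both words. We repeatedly use weak approximation: the points of an affine space over a number field are dense in the product of any finitely many of its completions.

The main case is that of a quadrilateral, for which we need some complex analysis. The \emph{action} of a loop in $\C^2$ is the integral of $u\,dv-v\,du$ over it. For the boundary of a real polygon it equals $\vol$. If $\gamma$ is a curve and $w$ is a vector field along it with $\det(\gamma',w)=1$, put $\rho=\det(w',w)$ and define, for small $y$,
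\begin{equation}\label{eq:collar}
\psi(x,y)=\gamma(x)+t\,w(x),\qquad\text{where}\quad t+\tfrac12\rho(x)t^2=y
\end{equation}
and $t$ is the root close to $y$. The Jacobian determinant of $\psi$ is $t_y(1+\rho t)=1$.

The next proposition is an instance of the Anders\'en--Lempert method \cite{AL,FR}; see \cite{For} for the volume-preserving theory. We include the argument.

\begin{proposition}\label{prop:AL}
Let $\gamma_0,\gamma_1:\R/\Z\to\C^2$ be embeddings given by trigonometric polynomials, with the same nonzero action. Let $w_0,w_1$ be real-analytic fields with $\det(\gamma_j',w_j)=1$. Then there are holomorphic automorphisms $\Phi$ of $\C^2$ with Jacobian $1$ for which $\Phi\circ\gamma_0$ and $(D\Phi\circ\gamma_0)w_0$ are arbitrarily $C^2$-close to $\gamma_1$ and $w_1$.
\end{proposition}

\begin{proof}
Consider trigonometric loops of a fixed large degree. A double point or a singular point imposes four real linear conditions depending on at most two parameters, and zero action is one complex condition. So the embeddings with nonzero action are the complement of a semialgebraic set of real codimension at least two, and we can join $\gamma_0$ to $\gamma_1$ by a smooth path $\gamma_s$ of them. Rescale $\gamma_s$ to make its action constant. The path then ends at $\pm\gamma_1$, and the sign is immaterial since $-\mathrm{id}$ has Jacobian $1$. The fields $w$ along each curve form an affine space, so we can also join $w_0$ to $w_1$ by analytic fields $w_s$.

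Formula \eqref{eq:collar} gives injective holomorphic maps $\psi_s$ with Jacobian $1$ on a fixed complex neighbourhood of $(\R/\Z)\times\{0\}$. The velocity field of the isotopy $\psi_s\circ\psi_0^{-1}$ is divergence-free near $\gamma_s$. Its flux through $\gamma_s$ vanishes because the action is constant. So it has a holomorphic Hamiltonian $H_s$ near $\gamma_s$.

A rectifiable simple closed curve in $\C^2$ is polynomially convex if some holomorphic $1$-form on $\C^2$ has nonzero integral over it \cite[Theorem 6.1]{IS}. This applies to $\gamma_s$. Subdivide $[0,1]$ so that on each subinterval the curves $\gamma_s$ lie in the interior of one polynomially convex compact set near which the $H_s$ are defined. By the Oka--Weil theorem, $H_s$ can be approximated there by polynomials that are piecewise constant in $s$. A polynomial is a linear combination of powers of linear forms, and the Hamiltonian flow of such a power is a globally defined shear with Jacobian $1$. Composing these flows for short times gives automorphisms that converge to $\psi_1\circ\psi_0^{-1}$ uniformly near $\gamma_0$, and hence with all derivatives.
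\end{proof}

\begin{proposition}\label{prop:complex}
Let $Q\subset\R^2$ be a simple polygon with vertices $p_1,\dots,p_r$ in anticlockwise order and no straight angle. Let $q_1,\dots,q_r\in\C^2$ be a closed polygon of action $\vol Q$ whose consecutive sides are linearly independent over $\C$. Then there is a map $h:Q\to\C^2$ of class $C^{1,1/2}$ with $\det Dh=1$ that sends $p_i$ to $q_i$ and the side $p_ip_{i+1}$ into the complex line $q_iq_{i+1}$.
\end{proposition}

\begin{proof}
We first construct such a map $h_0$ near $\partial Q$. Near $p_i$ take an affine map of determinant $1$ that sends $p_i$ to $q_i$ and the two sides into the required lines. Along a side, choose area-preserving affine coordinates in which it is a segment of $y=0$. Choose a smooth immersed path $\gamma$ in the required line and a smooth field $w$ with $\det(\gamma',w)=1$, both agreeing with the affine maps near the ends, and use \eqref{eq:collar}. Near the ends $\rho=0$, so these maps fit together.

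Let $c$ be a simple closed trigonometric curve inside $Q$ such that $h_0$ is defined between $c$ and $\partial Q$, and let $w_0$ be a real-analytic transverse field with $\det(c',w_0)=1$. The action of a path in a complex line depends only on its endpoints, so $h_0(\partial Q)$ has action $\vol Q$. By Stokes' theorem $h_0\circ c$ has the same action as $c$. Approximate the immersion $h_0\circ c$ by a trigonometric embedding with this action, and approximate $(Dh_0)w_0$ by a compatible analytic field. Proposition~\ref{prop:AL} gives an automorphism $\Phi$ whose $1$-jet along $c$ is arbitrarily $C^2$-close to that of $h_0$.

Fix a smooth annulus $A$ in the interior of $Q$ with inner boundary $c$. Using a cut-off function, we obtain a smooth map $h_1$ on $A$ that is arbitrarily $C^2$-close to $h_0$, equals $h_0$ near the outer boundary, and has the $1$-jet of $\Phi$ along $c$. We correct its Jacobian in the manner of Dacorogna and Moser \cite{DM}. For $X$ in the Sobolev space $W^{2,4}_0(A;\C^2)$ put
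\[
J(X)=\det D\bigl(h_1+(Dh_0)X\bigr)-1 .
\]
This function lies in $W^{1,4}$ and vanishes on $\partial A$. Its integral is zero, because $\Phi\circ c$ and $h_0\circ c$ have the same action. So $J$ is a quadratic map to the space of functions of integral zero in $W_0^{1,4}(A;\C)$. For $h_1=h_0$ we have $J(0)=0$, and the derivative of $J$ at $0$ is the divergence. By Bogovski\u\i's theorem, the divergence has a bounded right inverse between these spaces (see \cite{CM}). The implicit function theorem therefore solves $J(X)=0$ once $h_1$ is close enough to $h_0$.

Define $h$ to be $\Phi$ inside $c$, $h_1+(Dh_0)X$ on $A$, and $h_0$ elsewhere. The $1$-jets match along $\partial A$, so $h\in W^{2,4}\subset C^{1,1/2}$.
\end{proof}

A fine triangulation of the map $h$ has areas that are only approximately right. The following elementary construction absorbs the errors.

\begin{lemma}\label{lem:sliver}
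Let a quadrilateral be the union of anticlockwise triangles $p_1p_2p_3$ and $p_1p_3p_4$ of volumes $a$ and $c$, and put $b=\vol(p_2,p_3,p_4)$. Suppose that $a=a_0>a_1>\dots>a_k>0$ and $J_1,\dots,J_k\in(0,1)$ satisfy
\begin{equation}\label{eq:sliver}
\sum_{l=1}^k\Bigl(J_l-\frac12\Bigr)\Bigl(\frac1{a_l}-\frac1{a_{l-1}}\Bigr)=\frac{a+c-2b}{2ac}.
\end{equation}
Then it can be dissected into triangles of volumes $J_l(a_{l-1}-a_l)$ and $(1-J_l)(a_{l-1}-a_l)$, for $1\le l\le k$, and two triangles of volume $(a_k+c)/2$.
\end{lemma}

\begin{proof}
Put $j=J_1(a-a_1)$ and $i=a-a_1-j$, and move $p_2$ to $p_2'=(jp_1+a_1p_2+ip_3)/a$. This cuts off the triangles $p_1p_2p_2'$ and $p_2p_3p_2'$, of volumes $i$ and $j$. It replaces $a$ by $a_1$ and $b$ by $b_1=(jc+a_1b)/a$, so that
\[
\frac{b_1}{a_1}=\frac ba+J_1c\Bigl(\frac1{a_1}-\frac1a\Bigr).
\]
After $k$ such steps, \eqref{eq:sliver} gives $b_k=(a_k+c)/2$. The remaining quadrilateral is then convex and is bisected by its other diagonal.
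\end{proof}

\begin{proposition}\label{prop:quad}
Let $Q$ be the union of two triangles with a common side, with bounded vertices in $K^2$ and tame volumes. If $\vol Q$ is rational, then $Q$ can be dissected into triangles of bounded rational volume.
\end{proposition}

\begin{proof}
We may assume that $Q$ has no straight angle, since otherwise it is a triangle. Choose a positive $\delta\in K$ whose other real conjugates are negative, and put $L=K(\sqrt\delta)$. Every real embedding of $L$ restricts to the inclusion on $K$. Let $\theta$ be a primitive element of $L$, of degree $D$, and fix integers $s_1>\dots>s_{D+1}$ larger than $7|\tau\theta|$ for all embeddings $\tau$. Put
\[
u_l(\xi)=\frac1{\xi+s_l}-\frac1{\xi+s_{l-1}}\qquad(2\le l\le D+1).
\]
For $\xi=j\theta$ with $1\le|j|\le7$ these form a $\Q$-basis of $L$, because a nontrivial rational combination of them has a nonzero numerator of degree less than $D$. By continuity we obtain the following statement.

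\begin{enumerate}
\item[$(*)$] Let $\xi\in L$ be close enough to one of these numbers $j\theta$ at all archimedean places and all places above $S$. Then $\xi+s_{D+1}>0$, and every $z\in L$ can be written as $\sum\varepsilon_lu_l(\xi)$ with rational $\varepsilon_l=O(\max_\tau|\tau z|)$. The $\varepsilon_l$ are bounded if $z$ is.
\end{enumerate}

\emph{The mesh.} For each complex place $\tau$ of $L$, apply Proposition~\ref{prop:complex} to $Q$ and its conjugate $\tau Q$, obtaining a map $h_\tau$. The hypothesis on the action holds since $\vol Q$ is rational. For real $\tau$ let $h_\tau$ be the identity. Cut $Q$ into four triangles at the midpoint of the common side, and cut each into $n^2$ congruent triangles, where $n$ is large and prime to $S$. Enlarge everything by the factor $n$, replacing $h_\tau(x)$ by $nh_\tau(x/n)$. This does not affect boundedness. Each mesh triangle $T$ now has a tame volume $\alpha_T$ taking one of two values independent of $n$. Every interior edge has an interior endpoint, and every interior vertex has degree at most six. Below, implied archimedean constants may depend on $Q$, but not on $n$ or on the parameter $\eta$.

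The derivative $Dh_\tau$ is $O(1)$ and varies by $O(n^{-1/2})$ along each edge. For an oriented edge $e$, let $f^\tau_e$ be the action of the chord joining the ends of $h_\tau(e)$ minus the action of $h_\tau(e)$. Then $f_e^\tau=O(n^{-1/2})$, and $f_e^\tau=0$ on the boundary. By Stokes' theorem, the images of the vertices of $T$ span a triangle of volume $\alpha_T+\sum_{e\in\partial T}f_e^\tau$.

By weak approximation, replace each mesh vertex $x$ by a point $\tilde x\in L^2$ such that $\tau\tilde x$ is very close to $h_\tau(x)$ for every $\tau$, and $\tilde x$ is very close to $x$ at the places above $S$. We keep the corners fixed and the other boundary vertices on their sides. This is again a triangulation of $Q$, with bounded vertices and tame volumes $A_T\in L$.

\emph{The flow.} Consider the equations
\begin{equation}\label{eq:flow}
A_T=r_T+\sum_{e\in\partial T}F_e,
\end{equation}
where $r_T\in\Q$, and $F$ is an antisymmetric $L$-valued function on oriented edges that vanishes on the boundary. Since $\sum A_T$ is rational, there is a bounded solution with $F$ supported on a spanning tree of the dual graph. The solutions form an affine space over $\Q$. This space has a real point as close as we wish to $r=\alpha$, $\tau F=f^\tau$, provided that the $\tilde x$ were chosen accurately enough. By weak approximation there is a bounded solution with $r_T=\alpha_T+O(n^{-1/2})$ and $\tau F_e=O(n^{-1/2})$ for all $\tau$.

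Colour the interior vertices properly with colours $\chi\in\{1,\dots,7\}$, and give the boundary vertices colour $0$. For a rational $\eta>0$, add $\eta(\chi(y)-\chi(x))\theta$ to $F_e$ for each edge $e=xy$. This preserves \eqref{eq:flow}. Take $\eta=\eta_0/\eta_1$, where $\eta_1$ is a large integer prime to $S$. Choose $\eta_0$ to be so large at the primes of $S$ that, for every interior edge, $F_e/\eta$ is as close to $(\chi(y)-\chi(x))\theta$ at the places above $S$ as $(*)$ requires, and $r_T/3+F_e$ is tame. This $\eta_0$ depends only on our bounds, so $\eta$ is tame. If $n$ is large in terms of $\eta$, then $(*)$ applies to $\xi=F_e/\eta$.

\emph{The dissection.} In each $T$ take the point $o_T$ that spans a triangle of volume $r_T/3+F_e$ with each edge $e\in\partial T$. It is bounded, and its barycentric coordinates are close to $1/3$ in every embedding. The triangles on boundary edges have bounded rational volume. The two triangles on an interior edge $e$ form a quadrilateral as in Lemma~\ref{lem:sliver}, with
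\[
a=r_T/3+\eta\xi,\qquad c=r_{T'}/3-\eta\xi,\qquad \xi=F_e/\eta .
\]
The number $z=\eta(a+c-2b)/(2ac)$ is bounded and is $O(\eta)$ in every embedding. Write $z=\sum\varepsilon_lu_l(\xi)$ by $(*)$, and put
\[
a_l=\eta(\xi+s_l)\quad(1\le l\le D+1),\qquad J_1=\tfrac12,\qquad J_l=\tfrac12+\varepsilon_l\quad(l\ge2).
\]
Then \eqref{eq:sliver} holds. For small $\eta$ we have $a>a_1$ and $0<J_l<1$. The numbers $J_l$, $a_{l-1}-a_l$ and $a_{D+1}+c$ are rational and bounded, so Lemma~\ref{lem:sliver} finishes the proof.
\end{proof}

We need one simple fact about triangulations. A \emph{bump} on a simplex $A$ is a simplex, lying inside or outside $A$, that meets $\partial A$ exactly in one of its own facets, this facet lying in the relative interior of a facet of $A$.

\begin{lemma}\label{lem:bump}
In dimension at least two, let a simplex $A$ and finitely many disjoint bumps on it have $m$-bounded vertices in $K^d$. Remove the inner bumps from $A$ and attach the outer ones. The resulting polyhedron has a triangulation with $m$-bounded vertices in $K^d$.
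\end{lemma}

\begin{proof}
Take a triangulation over $K$ of the union of $A$ and the bumps, in which all their faces are subcomplexes. For a vertex $x$, consider the smallest face containing it of the bump that contains it, or of $A$ if there is no such bump. Move $x$ within this face, slightly in the real sense, to a point close to a vertex of the face at the places above $S$. This preserves the triangulation and all the subcomplexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
We induct on $d$. After scaling by $m$ we may assume that the vertices are in $\cO^d$.

First we make all volumes tame. Let $\sigma$ be a face of positive dimension and $\fp$ a prime above $S$. Each facet of $\sigma$ is cut out by a primitive affine function on the lattice of $\fp$-adic integral points of $\aff\sigma$. Such a function has valuation greater than $d$ on a set of Haar measure at most $2^{-d-1}$. So at some integral point all these functions have valuation at most $d$. By weak approximation, choose a point of $\cO^d$ in the relative interior of $\sigma$ with this property for every $\fp$. In the barycentric subdivision at these points, all volumes have valuation between $0$ and $d^2$.

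Next we reduce to pairs of simplices. As in \eqref{eq:flow}, write $\vol T=r_T+\sum_\sigma F_{T,\sigma}$, where $\sigma$ runs over the facets of $T$ and $r_T\in\Q$. Here $F$ is bounded and $K$-valued, takes opposite values on the two sides of a facet, and vanishes on the boundary. Subtracting elements of $R$, we make $F$ as small as we wish in the real sense. Split $r_T$ into $d+1$ bounded rationals $r_{T,\sigma}$ that are close to $r_T/(d+1)$ in the real sense and larger than all values of $F$ at the places above $S$. The numbers $r_{T,\sigma}+F_{T,\sigma}$ are positive and tame. Cut $T$ into cones of these volumes over its facets; the common apex is bounded. Cones over boundary facets have bounded rational volume. The other cones come in pairs $T_1,T_2$ with a common facet, tame volumes and rational total volume. For $d=2$ we conclude by Proposition~\ref{prop:quad}.

Let $d\ge3$. Fix a rational $(d-2)$-simplex $B\subset\{x_1=1,\ x_d=0\}$ with $e_1$ in its relative interior. After a bounded volume-preserving affine map, we have $T_i=\conv(0,B,p_i)$, where $x_d(p_1)>0>x_d(p_2)$ are tame. The facet $A_i=\conv(B,p_i)$ lies in a hyperplane $x_1+\mu_ix_d=1$ with $\mu_i$ bounded. For a small positive unit $\varepsilon$ of $R$, and then for small $t_1>0>t_2$, put
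\[
E=\conv(e_1,\ e_1+\varepsilon e_2,\ \dots,\ e_1+\varepsilon e_{d-1}),\qquad p_i'=e_1+t_i(e_d-\mu_ie_1).
\]
Then $\conv(E,p_i')$ is an inner bump on $A_i$, and $Y_i=\conv(0,E,p_i')$ has volume $\varepsilon^{d-2}|t_i|$. Choose $t_i$ so that $\vol T_i-\vol Y_i\in R$; then $t_i$ is bounded.

The pair is now cut into three cones of rational volume. The two pieces $T_i\setminus Y_i$ are cones with apex $0$ over $A_i$ with a bump removed. The piece $Y_1\cup Y_2$ is a cone with apex $e_1+\varepsilon e_2$ over two adjacent simplices in $\{x_2=0\}$. Identify the bases with polyhedra in $\R^{d-1}$ by forgetting $x_1$ in the first two cases and $x_2$ in the third. The volume of a cone is then that of its base multiplied by $1$ or $\varepsilon$. By Lemma~\ref{lem:bump}, the induction hypothesis applies to all three bases, and coning off completes the proof.
\end{proof}

\section{Signed dissections}\label{sec:signed}

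We keep the notation $K,S,R,\cO$, now with $S\neq\emptyset$ and $d\ge3$. For an additive subgroup $\Lambda$ of a field $k$, let $G(\Lambda)\subseteq\cP(k)$ be generated by the simplices with volume in $\Lambda$.

\begin{theorem}\label{thm:signed}
Let $P$ be a convex polytope with vertices in $K^d$ whose volume is an integer $n$ admissible at all primes above $S$. Then $P\in G(R)$.
\end{theorem}

We shall use two consequences of the boundary relation. A simplex can be split along an edge into simplices of any prescribed volumes with the correct sum, provided it is not flat. Replacing a vertex $x$ by $x'$ changes a simplex by a signed sum of simplices containing both $x$ and $x'$.

\begin{proposition}\label{prop:move}
Let $A$ be a subring of a field $k$, and let $\Lambda\subseteq k$ be additively generated by nonzero elements $\xi$ with $A[1/\xi]=k$. Then every element of $G(\Lambda)$ with volume in $A$ lies in $G(A)$.
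\end{proposition}

\begin{proof}
Let $T$ have such a volume $\xi$. The affine maps $g$ of determinant $1$ with $gT\equiv T\pmod{G(A)}$ form a group $H$. Take coordinates in which the vertices of $T$ are $0,e_1,\dots,e_d$. The transvection $e_{ij}(u)$ moves only one vertex, and changes $T$ by flat simplices and two simplices of volume $\pm u\xi$. So it lies in $H$ for $u\in\xi^{-1}A$. Since $d\ge3$, the relations $[e_{ij}(u),e_{jl}(u')]=e_{il}(uu')$ give the same conclusion for all $u\in\xi^{-1}A[\xi^{-1}]=k$. Thus $H$ contains the stabiliser of each vertex of $T$, and these stabilisers generate all affine maps of determinant $1$. Hence any two simplices of volume $\xi$ are congruent modulo $G(A)$.

An element of $G(\Lambda)$ splits into simplices with such volumes. Modulo $G(A)$ we may line them up along a common edge, so that they add up to a single simplex. Its volume lies in $A$.
\end{proof}

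We apply this in two cases.
\begin{enumerate}
\item[(a)] Let $k=\Lambda=\kappa$ be a finite field and $A=\F_p$. The hypothesis holds because the elements of a normal basis generate the field.
\item[(b)] Let $k=K$ and $A=R$, and let $\Lambda=\fm$ be the intersection of the maximal ideals of $\cO$. Every element of $\fm$ is a sum of two nonzero primitive elements of $K$ lying in $\fm$. For such an element $\xi$, the ring $R[1/\xi]$ has fraction field $K$ and lies in no proper valuation ring of $K$. So it equals $K$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Fix a prime $\fp$ above $p\in S$, with local ring $\cO_\fp\subset K$. We first show that $P\in G(\Z+\fp\cO_\fp)$.

Write $P$ as a sum of non-flat simplices in $K^d$, and let $\mu$ be the least valuation of their volumes. Suppose that $\mu\le0$. Group the simplices of valuation $\mu$ according to the affine $\cO_\fp$-lattice spanned by their vertices. For one group, choose $g$ that maps its lattice to $\cO_\fp^d$. Then $\nu_\fp(\det g)=-\mu$, and if $\mu=0$ we may take $\det g=1$. By Lemma~\ref{lem:red}, $\overline{gP}$ is the sum of the reductions of the simplices in this group. If $\mu<0$, this sum is zero by (A1). If $\mu=0$, it lies in $G(\F_p)$ by (A2) and case (a).

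Lift this identity along any section $\kappa^d\to\cO_\fp^d$. Boundaries lift to boundaries, and flat simplices lift to simplices with volume in $\fp\cO_\fp$. Each simplex of the group differs from the lift of its reduction by simplices with two congruent vertices, whose volumes also lie in $\fp\cO_\fp$. So we can replace the group by simplices of valuation greater than $\mu$, together with simplices with volume in $\Z+\fp\cO_\fp$ when $\mu=0$. Doing this for every group, and repeating, proves the claim after finitely many steps.

Put $G_\fp=G(\fp\cO_\fp)$. After splitting simplices, $P$ is congruent modulo $G_\fp$ to a sum of $k$ simplices $T_{1,\fp},\dots,T_{k,\fp}$ of volume $1$, where $k\equiv n\pmod p$. We may increase $k$ by $p$, by adding a simplex of volume $p$ cut into unit pieces. So we can take the same $k$ for all $\fp$. By weak approximation, choose simplices $T_j$ of volume exactly $1$ close to $T_{j,\fp}$ at every $\fp$; the exact volume is obtained by rescaling one edge. Then
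\[
Z=P-\sum_jT_j\in\bigcap_\fp G_\fp .
\]

We claim that $Z\in G(\fm)$. Let $X_\fp$ be the simplicial set of tuples of points of $K^d$ in which any $d+1$ entries span a volume in $\fp\cO_\fp$. Its reduced homology vanishes below degree $d-1$, and $H_{d-1}(X_\fp)=\cP(K)/G_\fp$. By the K\"unneth formula,
\[
H_{d-1}\Bigl(\prod_\fp X_\fp\Bigr)=\bigoplus_\fp H_{d-1}(X_\fp).
\]
Represent $Z$ by a chain of ordered simplices. The diagonal image of its boundary therefore bounds a $d$-chain in the product. Replace each non-diagonal vertex $(x_\fp)_\fp$ of this chain by a point of $K^d$ close to $x_\fp$ at every $\fp$. The resulting chain has volumes in $\fm$ and the same boundary as $Z$, so it represents $Z$.

Finally, $\vol Z=n-k\in R$, so case (b) gives $Z\in G(R)$. Hence $P\in G(R)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:exist} and~\ref{thm:main}}\label{sec:proof}

It remains to remove the signs. We use the Hurewicz theorem, which again requires $d\ge3$.

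\begin{proposition}\label{prop:positive}
Let $d\ge3$, and let $P$ be a convex polytope with vertices in $K^d$. If $P\in G(R)$, then $P$ can be dissected into simplices with volumes in $R$.
\end{proposition}

\begin{proof}
Let $X$ be the simplicial complex on the vertex set $K^d$ that consists of all simplices of dimension less than $d$ and all $d$-simplices with volume in $R$. It is $(d-2)$-connected, so
\[
\pi_{d-1}(X)=H_{d-1}(X)=\cP(K)/G(R).
\]
Triangulate $P$ without new vertices. The resulting map $\partial P\to X$ is null-homotopic, so it extends to $P$. Simplicial approximation gives a finer triangulation of $P$ over $K$ and a map $f$ from its vertices to $K^d$ with two properties. Every vertex is sent into the smallest face of $P$ containing it, and every simplex $T$ has $\vol f(T)\in R$.

Inside each $T$ with $\vol f(T)\ne0$, insert a smaller homothetic copy, which we call a \emph{core}. Triangulate the shell between the two without new vertices, by compatible triangulations of the prisms between corresponding facets. Let $f$ take the same value at corresponding vertices. The cores are now pairwise disjoint and lie in the interior of $P$, and $f(T)$ is flat for every other simplex $T$.

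For each flat $f(T)$ fix a volume-preserving affine map $g_T$ over $K$ that sends it into $\{x_d=0\}$. Choose $m$ such that the entries of all $g_T$ and the vertices of all $g_Tf(T)$ are $m$-bounded. Let $t$ be the integer $m'$ given by Theorem~\ref{thm:rat}.

By weak approximation, move each vertex $x$ within its face of $P$ to a point of $K^d$ that is close to $x$ in the real sense and very close to $f(x)$ at the places above $S$. Then rescale one edge of each core, by a factor close to $1$ at all these places, so that its volume becomes an element of $R$. This is still a triangulation of $P$. With sufficient accuracy, the vertices of each remaining simplex $T$ are congruent to those of $f(T)$ modulo $t\cO^d$, and $\vol T\in t^d\cO$.

The remaining simplices have a connected dual graph, and their total volume is rational, so it lies in $t^dR$. We can therefore make all their volumes rational by transferring amounts $F_\sigma\in t^d\cO$ across the facets $\sigma$ of a spanning tree. Subtracting elements of $t^dR$ makes these amounts as small as we wish in the real sense.

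We realise each nonzero transfer by a bump. Since $\cO$ is a principal ideal domain, $\cO^d$ has a basis $w_1,\dots,w_d$ with $w_1,\dots,w_{d-1}$ parallel to $\sigma$. Choose a point $y$ in the relative interior of $\sigma$ that is congruent to a vertex of $\sigma$ modulo $t\cO^d$. Choose also a small positive unit $\varepsilon$ of $R$, before making $F_\sigma$ small. The bump has vertices
\[
y,\quad y+\varepsilon tw_1,\quad\dots,\quad y+\varepsilon tw_{d-1},\quad y+sw_d,\qquad |s|=\frac{|F_\sigma|}{(\varepsilon t)^{d-1}\,|\det(w_1,\dots,w_d)|},
\]
where the sign of $s$ places it in the simplex that gives up volume. Note that $s\in t\cO$.

Each remaining simplex $T$ has now become a simplex with bumps, of rational volume, and all its vertices are congruent modulo $t\cO^d$ to vertices of $f(T)$. Apply $g_T$ and divide the last coordinate by $t$. The vertices become $m$-bounded. By Lemma~\ref{lem:bump} and Theorem~\ref{thm:rat}, the image can be dissected into simplices with volumes in $\frac1tR$. Undoing the two maps gives volumes in $R$.
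\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We may assume that $d\ge2$. Scale one coordinate so that $\vol P=1$, and apply Theorem~\ref{thm:rat} with $S=\emptyset$. This gives a dissection with rational volumes. If $\ell$ is a common denominator, split each simplex along an edge into simplices of volume $1/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The divisibility is Proposition~\ref{prop:nec}. For the converse, let $S$ be the set of primes dividing $2M$, and scale one coordinate so that $\vol P=N(P)$. This does not affect admissibility. By Theorem~\ref{thm:signed} and Proposition~\ref{prop:positive}, $P$ has a dissection into simplices with volumes in $R$. These volumes have a common denominator $\ell$ prime to $S$. Splitting into simplices of volume $1/\ell$ gives an equidissection of size $N(P)\ell$. The last assertion follows, since $N(P)$ is odd exactly when $1$ is admissible at every prime above $2$.
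\end{proof}

\end{document}
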